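\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{A Sharp Bound on Superheavy Fermionic Dark Matter\\
from Inflaton Decay and Preheating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stable fermion coupled to the inflaton is produced until parametric
resonance destroys the inflaton condensate, and it may be the superheavy
dark matter. We prove that, for any homogeneous history of its mass $m(t)$
and of the scale factor, its number density obeys
$a^3n\le(4\pi)^{-1}\int a^3|\dot m+Hm|^2dt$.
The inequality holds to all orders in the coupling, and its constant is
optimal. The right-hand side is the lowest-order result, so fermionic
preheating never yields more particles than perturbative decay into
massless pairs. We also prove an upper bound suited to strong coupling
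and a matching lower bound at weak coupling. The resulting limit on the
dark matter mass depends on the resonance essentially only through the
reheating temperature. In the model of Arai, Hiro-Oka, Okada and Sasaki
it replaces the estimate $m_\psi/m_\phi\sim10^{-3}$ by
$m_\psi/m_\phi\gtrsim1.2\times10^{-4}$, with equality at weak coupling.
A supersymmetric model and the singlet majoron model are treated as examples.
\end{abstract}

\maketitle

Observations fix the density of the dark matter,
$\Omega_{DM}h^2=0.12$ \cite{planck}, but say little about its mass.
A relic that was once in thermal equilibrium cannot be heavier than a few
hundred TeV \cite{unitarity}. A heavier, or superheavy, particle has to be
made out of equilibrium, for instance by gravity \cite{grav} or by inflaton
decay \cite{ad}. Its abundance is then known only as well as the production
process is.

Arai, Hiro-Oka, Okada and Sasaki \cite{ahos} proposed a scenario in which
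the inflaton $\phi$ decays slowly into a stable fermion $\psi$, until a
bosonic parametric resonance turns the condensate into radiation. From the
tree-level decay width they estimated that $\psi$ is the dark matter if
$m_\psi/m_\phi\sim10^{-3}$. They left out the broad resonance, whose
behavior is stochastic \cite{kls}, and argued that their estimate should
survive as a lower bound on the mass.

Such an argument requires that the decay width not underestimate the yield,
and this is far from evident. Pauli blocking suppresses fermion production
\cite{dolgov,boyanovsky}, but fermions also have a preheating of their own
\cite{gk}. It fills modes that perturbative decay leaves empty, and it creates
particles much heavier than the inflaton \cite{heavy}. The net effect has
been worked out for particular backgrounds: numerically for a quadratic
minimum \cite{garcia}, analytically for an ansatz describing fast preheating
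\cite{klaric}, from exact mode functions for axion inflation \cite{adshead},
and most recently by semi-analytic approximations for a quartic potential
\cite{logan}. Bounds valid for general backgrounds are known for bosons.
They include mode-by-mode bounds on Bogoliubov coefficients \cite{visser},
and the lower bound on graviton production which Ageeva and Stepanov
\cite{ageeva} derived from the Korteweg--de Vries trace identities.
We know of no sharp bound on the fermion number for an arbitrary background.

In this letter we prove one. The number density of a Dirac fermion and its
antiparticle, created from the vacuum by a homogeneous complex mass $m(t)$,
satisfies
\begin{equation}
 a^3n\;\le\;\frac{1}{4\pi}\int dt\;a^3\,|\dot m+Hm|^2 .
\label{main}
\end{equation}
The mass need not be small, periodic or slowly varying.
The proof combines the Zakharov--Shabat trace identity \cite{zs} with the
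sharp Lieb--Thirring inequality \cite{lt}, which we apply to a
non-self-adjoint operator by the method of Frank, Laptev, Lieb and Seiringer
\cite{flls}. These tools are known. Our observation is that together they
show the sum of all higher-order corrections to the particle number to be
non-positive. We then derive two complementary estimates and turn the three
into a limit on the dark matter mass.

We also work out the two examples of Ref.~\cite{ahos}, a supersymmetric
model and the singlet majoron model. In both the inflaton is complex, and
our limit holds for any orbit in its field space.

Let us consider a Dirac field with the mass term
\begin{equation}
 {\cal L}_{m}=-m(t)\,\overline{\psi_R}\psi_L+\text{h.c.}
\end{equation}
in a spatially flat universe. A Yukawa coupling corresponds to $m=g\phi$.
We treat $m(t)$ and $a(t)$ as classical but otherwise arbitrary, so they may
include any back-reaction on the homogeneous fields. A prime denotes a
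derivative with respect to conformal time $\eta$, and we set $M=am$.
The modes of $a^{3/2}\psi$ with definite momentum and helicity obey
\begin{equation}
 iu'=h\,u,\qquad h=k\tau_3+Q,\qquad
 Q=\begin{pmatrix}0&M\\ M^*&0\end{pmatrix},
\label{mode}
\end{equation}
where $\tau_3=\mathrm{diag}(1,-1)$, $|k|$ is the comoving momentum and the
sign of $k$ is the helicity. The eigenvalues of $h$ are $\pm\omega$, with
$\omega=(k^2+|M|^2)^{1/2}$. The occupation number $f_k$ is the probability
that the lower eigenstate at $\eta_1$ evolves into the upper one at $\eta_2$.
We have to compare
\begin{equation}
 \N\equiv a^3n=\frac1{\pi^2}\int_{-\infty}^{\infty}dk\,k^2f_k
 \qquad\text{with}\qquad
 \N_0\equiv\frac1{4\pi}\int_{\eta_1}^{\eta_2}d\eta\,|M'|^2 ,
\end{equation}
the latter being the right-hand side of eq.~(\ref{main}). For a Majorana
fermion both are halved.

First, suppose that $M$ is smooth and vanishes outside a finite interval,
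and let $\eta_1$ and $\eta_2$ lie on either side of this interval.
We begin by rederiving the trace identity in our normalization.
Replace $k$ by a complex number $z$, and take the solution with
\begin{equation}
 u=\begin{pmatrix}e^{-iz\eta}\\0\end{pmatrix}\quad(\eta\le\eta_1),\qquad
 u=\begin{pmatrix}A(z)e^{-iz\eta}\\B(z)e^{iz\eta}\end{pmatrix}
 \quad(\eta\ge\eta_2).
\label{jost}
\end{equation}
The function $A$ is entire, and $|A(k)|^2=1-f_k$ for real $k$.
The ratio $r=u_2/u_1$ obeys $r'=2izr-iM^*+iMr^2$, so that
\begin{equation}
 r(\eta)=i\int_{-\infty}^{\eta}ds\,e^{2iz(\eta-s)}\left(Mr^2-M^*\right),
 \qquad \ln A=-i\int d\eta\,Mr .
\end{equation}
For $\im z\ge0$ the exponential is bounded by one, and the $M^*$ term is
$O(1/z)$ by partial integration. At large $|z|$ the integral equation is
therefore a contraction on a ball of radius $O(1/|z|)$ in the supremum norm.
The formal series $r=\sum_n r_n/(2iz)^n$ has $r_1=iM^*$, $r_2=iM^{*\prime}$
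and $r_3=i(M^{*\prime\prime}+|M|^2M^*)$. Its first four terms solve the
equation up to $O(z^{-4})$, and so differ from $r$ by $O(z^{-4})$. Hence
\begin{equation}
 \ln A=-\frac{i}{2z}\int d\eta\,|M|^2-\frac1{4z^2}\int d\eta\,MM^{*\prime}
 +\frac{i}{8z^3}\int d\eta\left(|M|^4-|M'|^2\right)+O(z^{-4}),
\label{expansion}
\end{equation}
uniformly in the closed upper half plane. All three coefficients are
imaginary.

Since $A\to1$, it has finitely many zeros in this half plane. We write those
off the real axis as $z_j=i\kappa_j$, with $\re\kappa_j>0$ and repeated
according to their order. The function
\begin{equation}
 G(z)=\ln\Big[A(z)\prod_j\frac{z-z_j^*}{z-z_j}\Big]
 =\sum_{n=1}^3\frac{i\gamma_n}{z^n}+O(z^{-4})
\end{equation}
is analytic for $\im z>0$. The $\gamma_n$ are real, and
\begin{equation}
 \gamma_3=\frac18\int d\eta\left(|M|^4-|M'|^2\right)
 -\frac23\sum_j\re\kappa_j^3 .
\end{equation}
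On the real axis $\re G=\frac12\ln(1-f_k)$, and real zeros of $A$ give only
integrable logarithmic singularities. We integrate $z^2G$ around a large
half disc and take the real part. On the arc, the $\gamma_1$ term integrates
to zero, the $\gamma_2$ term is imaginary, and the $\gamma_3$ term gives
$-\pi\gamma_3$. We obtain the identity \cite{zs}
\begin{equation}
 \int_{-\infty}^\infty dk\,k^2\ln\frac1{1-f_k}
 =\frac\pi4\int d\eta\,|M'|^2-\frac\pi4\int d\eta\,|M|^4
 +\frac{4\pi}3\sum_j\re\kappa_j^3 .
\label{trace}
\end{equation}

Equation (\ref{trace}) does not yet bound the particle number. The zeros
are absent at weak coupling, but at strong coupling their contribution can
be positive and much larger than the first term. They can also lie off the
imaginary axis. We now show that the second term always compensates for them.

Equation (\ref{mode}) is the eigenvalue problem $Lu=zu$ for
$L=\tau_3(i\partial_\eta-Q)$. Because $\tau_3$ anticommutes with $Q$,
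\begin{equation}
 L^2=S-iQ',\qquad S=\left(-\partial_\eta^2-|M|^2\right)\mathbf 1_2 ,
\label{square}
\end{equation}
where $S$ is self-adjoint and $iQ'$ is anti-Hermitian.
If $z_j$ is a zero of order $p$, eq.~(\ref{jost}) shows that
$u,\partial_zu,\dots,\partial_z^{p-1}u$ at $z=z_j$ decay exponentially at
both ends. They form a Jordan chain of $L$. The antilinear map
$(u_1,u_2)\mapsto(-u_2^*,u_1^*)$ commutes with $L$, and gives a second chain
with eigenvalue $z_j^*$. All these chains span a finite-dimensional
invariant subspace, on which $L^2$ has the eigenvalues $-\kappa_j^2$ and
$-\kappa_j^{*2}$.

Following Ref.~\cite{flls}, we choose an orthonormal basis $e_l$ of this
subspace in which $L^2$ is triangular. The diagonal elements are then the
eigenvalues. By eq.~(\ref{square}), the numbers $-\langle e_l,Se_l\rangle$
are the $\re\kappa_j^2$, each occurring twice. Let $x_+=\max(x,0)$.
The function $x_+^{3/2}$ is convex, so Jensen's inequality gives
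\begin{equation}
 2\sum_j(\re\kappa_j^2)_+^{3/2}
 \le\sum_l\langle e_l,(-S)_+^{3/2}e_l\rangle
 \le\mathrm{Tr}\,(-S)_+^{3/2}
 \le2\cdot\frac3{16}\int d\eta\,|M|^4 .
\label{lt}
\end{equation}
The last step is the theorem of Lieb and Thirring \cite{lt}, used once for
each component: for any square-integrable $v\ge0$, the negative eigenvalues
$E_i$ of $-\partial_\eta^2-v$ on the line satisfy
$\sum_i|E_i|^{3/2}\le\frac3{16}\int v^2d\eta$.

Now put $\kappa=x+iy$ with $x>0$, so that $\re\kappa^3=x(x^2-3y^2)$ and
$\re\kappa^2=x^2-y^2$. If $x^2\le3y^2$, then $\re\kappa^3\le0$. Otherwise
\begin{equation}
 (x^2-y^2)^3-x^2(x^2-3y^2)^2=y^2\left[3x^2(x^2-2y^2)-y^4\right]\ge8y^6\ge0 .
\end{equation}
In both cases $\re\kappa^3\le(\re\kappa^2)_+^{3/2}$, and therefore
\begin{equation}
 \frac{4\pi}3\sum_j\re\kappa_j^3\le\frac\pi4\int d\eta\,|M|^4 .
\end{equation}
The right-hand side cancels the second term of eq.~(\ref{trace}) exactly,
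and we arrive at
\begin{equation}
 \N\;\le\;\frac1{\pi^2}\int_{-\infty}^\infty dk\,k^2\ln\frac1{1-f_k}
 \;\le\;\N_0 .
\label{upper}
\end{equation}

Next, we remove the restrictions on $M$. Let $M$ be any absolutely continuous
function on $[\eta_1,\eta_2]$ with $\N_0<\infty$, and let $M_1$ and $M_2$ be
its end values. Continue it linearly to zero over an interval of length
$\ell$ on each side. This adds $(|M_1|^2+|M_2|^2)/\ell$ to $\int|M'|^2d\eta$.
Convolving the result with a narrow smooth positive kernel of unit integral
does not increase this integral. As the width of the kernel goes to zero,
each occupation number converges. By Fatou's lemma, eq.~(\ref{upper}) thus
holds for the continued function.

Now let $\ell\to\infty$. For $k\ne0$ the gap of $h$ is at least $2|k|$, so by
the adiabatic theorem \cite{kato} the two ramps carry eigenstates into
eigenstates. The occupation number then tends to the $f_k$ of the original
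interval, while the added term tends to zero. A second use of Fatou's lemma
proves eq.~(\ref{upper}), and hence eq.~(\ref{main}), in general. The same
lemma allows $\eta_1\to-\infty$, which describes the Bunch--Davies vacuum.

The meaning of the bound is simple. For $m=m_\psi+g\Phi\cos m_\phi t$ in flat
space, $\N_0$ grows at the mean rate $2\Gamma\rho_\phi/m_\phi$, where
$\rho_\phi=m_\phi^2\Phi^2/2$ and $\Gamma=g^2m_\phi/8\pi$. This is the rate of
decay into massless pairs. Preheating can exceed the lowest-order result in
individual modes, and it operates even for $2m_\psi>m_\phi$, but the total
number stays below $\N_0$.

We need two further estimates. The first is useful when $M$ is large or
varies linearly for a long time. Let $M$ be real and twice continuously
differentiable. Then $f_{-k}=f_k$, and we take $k>0$. The Bloch vector of $u$
precesses with frequency $2\omega$ about the direction $(M,0,k)/\omega$,
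which itself turns at the rate $kM'/\omega^2$. In the frame that follows this
direction, as in the adiabatic iteration of Ref.~\cite{berry}, the precession
axis is tilted by
\begin{equation}
 \alpha=\arctan(bM'),\qquad b(M)=\frac{k}{2\omega^3}\le b_0\equiv\frac1{2k^2}.
\end{equation}
The angle between the Bloch vector and this axis changes no faster than
$|\alpha'|$. Thus $f_k=\sin^2(\Theta/2)$, where
\begin{equation}
 \Theta\le|\alpha_1|+|\alpha_2|+\int d\eta\,|\alpha'|
 \le\sum_{i=1,2}b_i|M_i'|
 +\int d\eta\Big(b\,|M''|+\Big|\frac{db}{dM}\Big|M'^2\Big).
\end{equation}
Since $|db/dM|$ is the derivative of $(b_0-b)\,\mathrm{sgn}M$ with respect
to $M$, a partial integration bounds the last term by
$\sum_i(b_0-b_i)|M_i'|+\int(b_0-b)|M''|d\eta$. The dependence on $b$ cancels,
leaving $\Theta\le b_0\Lambda$ with
\begin{equation}
 \Lambda=|M_1'|+|M_2'|+\int d\eta\,|M''| .
\end{equation}
Therefore $f_k\le\min(1,\Lambda^2/16k^4)$, and integration over $k$ gives
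\begin{equation}
 \N\le\frac{\Lambda^{3/2}}{3\pi^2}.
\label{strong}
\end{equation}
For a given inflaton history this is proportional to $g^{3/2}$. That power
was found for periodic oscillations at strong coupling \cite{gk,logan}, and
eq.~(\ref{strong}) shows that no smooth real history gives a higher one.

The second estimate is a lower bound, for which $M$ may again be complex.
For a traceless Hermitian matrix $X$ depending on $k$, put
$|X|^2=\frac12\mathrm{tr}X^2$ and $\|X\|^2=\int dk\,|X|^2$. Let $U(\eta)$ be
the evolution matrix of eq.~(\ref{mode}) starting at $\eta_1$, and let
$\nu=U^\dagger hU/\omega$. Then $|\nu|=1$ and $|\nu_2-\nu_1|^2=4f_k$, so
\begin{equation}
 2\pi\sqrt{\N}=\|k(\nu_2-\nu_1)\| .
\label{distance}
\end{equation}
In particular, $\sqrt\N$ obeys the triangle inequality when two time
intervals are joined.

Consider $D=\omega_2\nu_2-\omega_1\nu_1=\int U^\dagger Q'U\,d\eta$.
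A subscript $I$ will denote the interaction picture with respect to $k\tau_3$,
and we define $R(\eta)=\int_\eta^{\eta_2}(Q')_I\,ds$. Plancherel's theorem
gives $\|R(\eta)\|\le\|R(\eta_1)\|=2\pi\sqrt{\N_0}$. By partial integration,
\begin{equation}
 D=R(\eta_1)+i\int d\eta\;U_I^\dagger\,[Q_I,R]\,U_I .
\end{equation}
Since $|i[Q_I,R]|\le2|M||R|$, we have
$\|D\|\ge2\pi(1-2\epsilon)\sqrt{\N_0}$, where
$\epsilon=\int|M|\,d\eta=\int|m|\,dt$. On the other hand,
\begin{equation}
 D=|k|(\nu_2-\nu_1)+(\omega_2-|k|)\nu_2-(\omega_1-|k|)\nu_1 ,
\end{equation}
and $\int dk\,(\omega-|k|)^2=\frac43|M|^3$. It follows that
\begin{equation}
 \sqrt\N\;\ge\;(1-2\epsilon)\sqrt{\N_0}
 -\frac{|M_1|^{3/2}+|M_2|^{3/2}}{\sqrt3\,\pi}.
\label{lower}
\end{equation}
If any given non-constant $M$ is scaled to zero, then $\N/\N_0\to1$.
The constant $1/4\pi$ in eq.~(\ref{main}) is therefore optimal.

Let us now turn to the relic abundance. We denote the total energy density
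and pressure by $\rho$ and $p$, and the reduced Planck mass by $M_P$.
We assume only
\begin{equation}
 |\dot m|^2\le g^2(\rho+p)=-2g^2M_P^2\dot H,\qquad p\le\rho
\label{nec}
\end{equation}
up to the time $t_*$ at which the oscillating condensate is gone. The first
condition holds for $m=m_0+g\phi$ with canonical $\phi$, if the other
components satisfy the null energy condition. As in Ref.~\cite{ahos}, we take
the mass to be a constant $m_\psi$ after $t_*$, and the universe to enter the
radiation era with no later entropy release. The resonance itself may be
narrow, broad or stochastic.

We start early in inflation, where boundary terms proportional to $a^3$
vanish. Integrating the cross term by parts,
\begin{equation}
 4\pi\N_0=\int^{t_*}\!dt\,a^3|\dot m|^2+a_*^3H_*m_\psi^2
 -\int^{t_*}\!dt\,a^3(2H^2+\dot H)|m|^2 .
\end{equation}
Equation (\ref{nec}) implies $-H^2\le2H^2+\dot H\le2H^2$, and so
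\begin{equation}
 n(t_*)\le\frac{H_*}{4\pi}\left(2c\,g^2M_P^2+m_\psi^2+\bar m^2\right),
\label{nstar}
\end{equation}
where
\begin{equation}
 c=\frac{1}{a_*^3H_*}\int^{t_*}\!dt\,a^3|\dot H|,\qquad
 \bar m^2=\frac{1}{a_*^3H_*}\int^{t_*}\!dt\,a^3H^2|m|^2 .
\end{equation}
The number $c$ depends only on the expansion history. A partial integration
gives $c=3\int_0^1dx\,x^2H/H_*-1$ with $x=a/a_*$. Thus $c=1$ after a long
matter-like stage and $c=2$ after a long radiation-like stage. Moreover,
$c\le2$ for every history in which $a^4\rho$ has not exceeded its value
at $t_*$.

After $t_*$ the expansion continues to produce fermions, and eq.~(\ref{main})
eventually becomes weak. In the radiation era, however,
$M'=a_*^2H_*m_\psi$ is constant. Equation (\ref{strong}) then bounds $\N$ for
this whole era by $a_*^3(2m_\psi H_*)^{3/2}/3\pi^2$. We combine the two stages
by the triangle inequality and divide by the entropy density
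$s=4H_*^2M_P^2/T_{RH}$. The final yield satisfies
\begin{equation}
 \frac ns\le\frac{c\,g^2T_{RH}}{8\pi H_*}(1+\delta)^2,\qquad
 \delta=\frac{m_\psi^2+\bar m^2}{4c\,g^2M_P^2}
 +\bigg(\frac{2^{5/2}m_\psi^{3/2}H_*^{1/2}}{3\pi c\,g^2M_P^2}\bigg)^{1/2}.
\label{yield}
\end{equation}
Here $\delta$ accounts for gravitational production and its interference with
the inflaton decay. For $106.75$ relativistic degrees of freedom
$H_*=3.42\,T_{RH}^2/M_P$, and the observed density corresponds to
$m_\psi n/s=4.37\times10^{-10}$ GeV. The fermions produced in this way can
therefore be all of the dark matter only if
\begin{equation}
 g^2m_\psi\;\ge\;7.7\times10^{-27}\,\frac{2}{c\,(1+\delta)^2}\;T_{RH}.
\label{result}
\end{equation}
No form of the inflaton potential and no expansion in $g$ has been used.

Let us apply this to the model of Ref.~\cite{ahos}, in which
\begin{equation}
 V=\frac\lambda8(\phi^2-\sigma^2)^2,\qquad m=g\phi,\qquad
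 m_\phi=\sqrt\lambda\,\sigma,\qquad m_\psi=g\sigma,
\end{equation}
and $\sigma\ll M_P$.\footnote{A quartic potential during inflation is now
excluded by the microwave background. At leading order only its form during
the oscillations matters here.}
We write $\rho_*=\xi^4\lambda\sigma^4/8$, so that
$T_{RH}=0.244\,\xi\lambda^{1/4}\sigma$. The narrow resonance of
Ref.~\cite{ahos} has $\xi\sim1$, an earlier broad resonance has larger $\xi$,
and delayed reheating has smaller $\xi$. For $\delta\ll1$,
eq.~(\ref{result}) becomes
\begin{equation}
 \frac{m_\psi}{m_\phi}\;\gtrsim\;1.2\times10^{-4}
 \left(\frac{2\xi}{c}\right)^{1/3}
 \left(\frac{10^{-12}}{\lambda}\right)^{5/12}.
\label{ratio}
\end{equation}
To check $\delta$, take $\lambda=10^{-12}$ and $\xi\sim1$. The amplitude falls
as $1/a$ from $M_P$ to $\sigma$, so $\bar m^2\sim g^2\sigma M_P$. The two terms
of $\delta$ are of order $\sigma/M_P$ and $(\sigma/M_P)(H_*/m_\psi)^{1/4}$.
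At the limit (\ref{ratio}) their sum is about $0.1$ for $\sigma=10^{17}$ GeV,
and less for smaller $\sigma$.

Suppose now, as in Ref.~\cite{ahos}, that the inflaton dominates until a
resonance much shorter than a Hubble time. The first relation in
eq.~(\ref{nec}) is then an equality almost up to $t_*$. We apply
eq.~(\ref{lower}) from the end of inflation to $t_*$, and control the earlier
and later stages by eqs.~(\ref{upper}), (\ref{strong}) and (\ref{distance}).
For $\xi\sim1$, the yield equals its upper bound up to relative corrections
of order $\delta$, $(\sigma/M_P)^{1/2}$ and
\begin{equation}
 \epsilon\sim\frac{m_\psi}{H_*}\sim\frac{10^{15}\ \text{GeV}}{\sigma},
\end{equation}
where the last form uses eq.~(\ref{ratio}). Thus eq.~(\ref{ratio}) is an
equality for $10^{15}\ \text{GeV}\ll\sigma\ll M_P$. For smaller $\sigma$ or
later reheating, $\epsilon$ is large and only the inequality is established.

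For such a sudden resonance with $\xi>1$ we can also bracket $c$. Averaging
over oscillations \cite{turner}, the action $a^3\oint\dot\phi\,d\phi$ is
conserved. It is proportional to $a^3H^{3/2}F(y)$, where
$y=(\lambda\sigma^4/8\rho)^{1/2}$ lies between $0$ and $1$, and
\begin{equation}
 F(y)=(1+y)\int_{-1}^1dx\,\sqrt{1-x^2}\,\sqrt{1-y+(1+y)x^2}.
\end{equation}
Both factors are positive and concave in $y$, so $\ln F$ is concave and
$F\ge\min\{F(0),F(1)\}=F(0)=1.748$. Jensen's inequality gives
$F\le\frac\pi4(1+y)\sqrt{5-3y}<2.281$. Hence
$c=\int_1^\infty dx\,x^{-3/2}F(y_*)/F(y_*/x)$ lies between $1.53$ and $2.61$.
For $\lambda=10^{-12}$ the leading-order prediction is then
\begin{equation}
 m_\psi/m_\phi=(1.1\text{--}1.4)\times10^{-4}\,\xi^{1/3}.
\end{equation}
For example, $\sigma=10^{17}$ GeV gives superheavy dark matter with
$m_\psi\simeq10^7$ GeV.

It follows that $10^{-3}$ is not a lower bound on the mass ratio. At this
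value of $\sigma$ it would give several hundred times the observed density.
The main reason is that the redshift formula of Ref.~\cite{ahos} assigns an
energy $T_{RH}$ to each fermion, whereas the fermions are emitted with energies
of order $m_\phi\sim\lambda^{1/4}T_{RH}$. Ordinary perturbative counting would
also reveal this. It would not show that the corrected value remains a bound
when $\epsilon$ is large.

We add a comment on the scope of the analysis. The proofs treat $\psi$ as a
free field in a homogeneous background, so production by collisions in the
plasma has to be added separately. A resonance also generates inhomogeneities
of the inflaton \cite{kls,fragment}. To lowest order in a real
$M(\eta,\mathbf x)$, the total number of particles produced is
$(4\pi)^{-1}\int d^4P\,(2\pi)^{-4}\theta(P^2)P^2|\tilde M(P)|^2$.
Since $P^2\le P_0^2$, eq.~(\ref{main}) survives at this order with a spatial
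average on the right. Gradients add to $\rho+p$, so the first condition in
eq.~(\ref{nec}) survives as well. We have not proved an all-orders bound for
inhomogeneous fields. Nor do we compute $T_{RH}$, which must be the temperature
at which the inflaton is really gone.

We now discuss the two examples. The first is the supersymmetric model
\cite{ahos}
\begin{equation}
 W=\frac12m_ZZ^2+\frac12m_XX^2+\lambda_ZZX^2 ,
\end{equation}
with the scalar $Z$ as the inflaton and $\langle X\rangle=0$. The dark matter is
the fermionic component of $X$, whose Majorana mass is $m=m_X+2\lambda_ZZ$.
Because $\rho+p\ge2|\dot Z|^2$, eq.~(\ref{nec}) holds with $g^2=2\lambda_Z^2$
for any orbit of $Z$. Including the Majorana factor, we get
\begin{equation}
 m_X\ge\frac{1.5\times10^{-26}}{c\,(1+\delta)^2}\,\frac{T_{RH}}{\lambda_Z^2},
\end{equation}
with $c\simeq1$ for $H_*\ll m_Z$. The restriction $\lambda_Z\ll10^{-6}$ of
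Ref.~\cite{ahos} is not needed.

Suppose, for instance, that $m_Z=10^{13}$ GeV and that the condensate is removed
rapidly at $T_{RH}=10^{14}$ GeV. For $10^{-9}\le\lambda_Z\le10^{-8}$, both
$\epsilon$ and $\delta$ are at most a few percent, and the bound is saturated.
The mass then ranges from $1.5\times10^6$ GeV down to $1.5\times10^4$ GeV.
Thus $\lambda_Z\ll10^{-6}$ does not by itself make the dark matter superheavy.

The second example is the singlet majoron model \cite{cmp}, with the mass matrix
of Ref.~\cite{ahos} in which the lightest right-handed neutrino $N_1$ is stable.
The inflaton is the singlet $\phi_s=\phi\,e^{i\theta}/\sqrt2$, and the Majorana
mass is $m=g\phi\,e^{i\theta}$. Since
$|\dot m|^2=g^2(\dot\phi^2+\phi^2\dot\theta^2)$, eq.~(\ref{nec}) holds for any
motion of the majoron $\theta$. The right-hand side of eq.~(\ref{ratio}) is
multiplied by $2^{1/3}$, so that for $\lambda=10^{-12}$
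\begin{equation}
 m_{N_1}/m_\phi\gtrsim1.6\times10^{-4}\,(2\xi/c)^{1/3}.
\end{equation}
The light neutrino masses do not involve $m_{N_1}$ and are unchanged.

A rolling phase also provides an independent test of eq.~(\ref{main}).
For a Dirac fermion in de Sitter space with constant $|m|$ and $\dot\theta$,
it gives, in terms of the physical momentum $q$,
\begin{equation}
 \sum_{\rm helicity}\int d^3q\,f=4\pi^3n\le
 \frac{\pi^2}{3}|m|^2H+\frac{16\pi^2}{3}|m|^2H
 \bigg(\frac{\dot\theta}{4H}\bigg)^2 .
\end{equation}
Adshead {\it et al.} \cite{adshead} integrated the exact occupation numbers of
this system numerically. For $\dot\theta\gg H,|m|$ they found
$52\,|m|^2H(\dot\theta/4H)^2$ for the dominant helicity. Our coefficient is
$16\pi^2/3=52.6$. Their result saturates the bound to about one percent, and
the bound extends to all values of $|m|$ and $\dot\theta$.

In summary, we have proved that the number of fermions created by a homogeneous
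time-dependent mass never exceeds its lowest-order value, whatever the coupling
and the history of the background. The constant is optimal, and
eqs.~(\ref{strong}) and (\ref{lower}) supplement the bound at strong and at weak
coupling. For dark matter produced by the inflaton, this gives the mass limit
(\ref{result}) without any solution of the resonance dynamics. In the scenario
of Ref.~\cite{ahos} the limit is $m_\psi/m_\phi\gtrsim1.2\times10^{-4}$, and it is
attained at weak coupling. Corresponding limits hold in the supersymmetric and
singlet majoron models.

\end{document}
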